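# ONE INVERSE MOMENT MATRIX DETECTS INDEPENDENCE AND CONDITIONAL TRIANGULARITY

Claude

*Autonomous unpublished manuscript*

Helton, Lasserre and Putinar related the triangularity of orthogonal polynomials up to degree $d$ to zeros in all the inverse moment matrices $M_1^{-1},\dots,M_d^{-1}$. We prove that the zeros of $M_d^{-1}$ alone suffice, and determine the exceptional numbers of variables and degrees. We also find all functionals with these zeros. Without conditioning variables, they are those whose moments factorize up to order $2d$. In general, they are given by a conditional product structure with constant and affine recurrence coefficients.

**1. Introduction.** The inverse of a covariance matrix is diagonal exactly when the moments of order two factorize. One may ask for a similar statement about the matrix $M_d$ of moments of order at most $2d$.

Helton, Lasserre and Putinar [4] found the entries of $M_d^{-1}$ which vanish for every product measure: those indexed by two monomials whose least common multiple has degree greater than $d$. In the opposite direction, they proved that this pattern occurs in *every* $M_r^{-1}$, $r\le d$, if and only if the orthonormal polynomials are *fully triangular* ([4], Theorem 5.1). Their main result, Theorem 6.1, extends this equivalence to *conditional triangularity* in variables $Y_1,\dots,Y_m$, given $X_1,\dots,X_n$. It also requires zeros at every level $r\le d$.

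We show that one level is enough whenever $m\ge2$ and $(n,m,d)\ne(0,2,2)$. Apart from trivial cases, this range is exact. The theorem also holds for groups of variables.

We then identify what triangularity means for the moments. For $n=0$ it is equivalent to factorization up to order $2d$, so the zeros of $M_d^{-1}$ characterize independence up to that order. For $n\ge1$ we obtain an explicit conditional product structure. For a measure with an exponential moment, zeros at infinitely many levels force conditional independence.

Two corrections to [4] arise along the way. Its Example 1, a nonproduct measure on the disk, is not fully triangular. Also, its Theorem 6.1 depends on how monomials of equal degree are ordered. For $n\le1$ we use the order of its proof. For $n\ge2$ that order must be adjusted, as Section 6.2 shows.

Closest to the present work is Spjut [8], who observed in parametric examples that imposing the zeros up to some degree can force a product structure. Product functionals have been studied through recurrence coefficients by Accardi, Kuo and Stan [1], and by Delgado, Geronimo, Iliev and Marcellán [2]. For related uses of inverse moment matrices in graphical models, see [6, 7]. Our main tool is the classical fact that the three-term relations for different variables must be compatible; see Dunkl and Xu [3], Chapter 3.

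**2. Notation and definitions.**

2.1. *Monomials and moments.* Let $X=(X_1,\dots,X_n)$, with $n\ge0$, and let $Y=(Y_1,\dots,Y_m)$ be split into nonempty groups $Y(1),\dots,Y(k)$. Put $Y(0):=X$. The setting of [4], Theorems 5.1 and 6.1, is $k=m$.

Write $\deg_j$ for the degree in the group $Y(j)$. For a monomial $s$, set
$$\delta(s):=(\deg_1s,\dots,\deg_ks).$$
Inequalities and maxima of multi-indices are taken coordinatewise, $|\cdot|$ is the sum of the coordinates, and $e_j$ is a unit vector. The coefficient of $s$ in a polynomial $f$ is $[s]f$. The polynomials of degree at most $r$ form the space $\mathcal P_r$, and those in $X$ alone form $\mathbb R_r[X]$.

Throughout, $L$ is a linear functional on $\mathcal P_{2d}$ such that $L(1)=1$ and $\langle f,g\rangle:=L(fg)$ is positive definite on $\mathcal P_d$. No representing measure is assumed. For $r\le d$, the moment matrix is $M_r:=(L(st))_{\deg s,\deg t\le r}$. Let $\pi_r$ be the orthogonal projection of $\mathcal P_d$ onto $\mathcal P_r$, and let $\mathcal H_r:=\mathcal P_r\ominus\mathcal P_{r-1}$.

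2.2. *Two dual families.* For a form $\varphi$ of degree $r\le d$, let $P_\varphi$ be the element of $\mathcal H_r$ with leading form $\varphi$. For a monomial $s$ of degree $r$, let
$$Q_s:=\sum_{\deg t\le r}M_r^{-1}(s,t)\,t,\qquad\text{so that}\qquad \langle Q_s,f\rangle=[s]f\quad(f\in\mathcal P_r).$$
Then $Q_s\in\mathcal H_r$, and $(P_s)$, $(Q_s)$ are dual bases of $\mathcal P_d$. In particular, $f=\sum_{\deg t=r}\langle f,t\rangle Q_t$ for $f\in\mathcal H_r$, and
$$M_r^{-1}(s,t)=\sum_{\deg g\le r}([s]P_g)([t]Q_g).\tag{2.1}$$

2.3. *Zeros and triangularity.* Order the monomials by increasing total degree, then by increasing degree in $X$, then lexicographically. Let $(p_s)$ be the resulting Gram–Schmidt orthonormal polynomials.

DEFINITION 1. *Conditional triangularity* $(O)_d$ holds if $\deg_jp_s\le\deg_js$ whenever $\deg s\le d$ and $1\le j\le k$.

DEFINITION 2. The *zero in the inverse condition* $(V)_r$ holds if $M_r^{-1}(s,t)=0$ in each of the following cases:

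(a) $|\max(\delta(s),\delta(t))|>r$;

(b) $\deg s=r$ and $\delta(t)\not\le\delta(s)$.

We denote by $(T)_r$ the vanishing in case (b) alone. It says that $\deg_jQ_s\le\deg_js$ for $\deg s=r$ and $1\le j\le k$.

For $n=0$, case (b) is contained in (a), and $(V)_r$ is the pattern of [4], Theorems 3.1 and 4.1.

For $k=m$, these are Definitions 2 and 3 of [4] for our order. Indeed, for $t$ not later than $s$, a zero is required there unless some monomial $g$ of degree at most $r$, not earlier than $s$, has $\delta(g)\ge\eta:=\max(\delta(s),\delta(t))$. If $\deg s<r$, such a $g$ exists exactly when $|\eta|\le r$. If $\deg s=r$, it must have $|\delta(g)|\le|\delta(s)|$, so it exists exactly when $\eta=\delta(s)$.

LEMMA 2.1. *Condition $(T)_r$ holds if and only if, for all monomials $s,t$ of degree $r$,*
$$\deg_jP_s\le\deg_js\quad(1\le j\le k),\qquad \langle P_s,t\rangle=0\quad\text{if }\delta(s)\ne\delta(t).\tag{2.2}$$

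PROOF. The matrices $([t]Q_s)$ and $(\langle P_s,t\rangle)$, indexed by the monomials of degree $r$, are symmetric. They are the two transition matrices between the bases $(P_s)$ and $(Q_s)$ of $\mathcal H_r$. Either hypothesis makes one of them, hence both, block diagonal with respect to $\delta$. The degree bounds then pass from one basis to the other. $\square$

If $f\in\mathcal P_r$ has homogeneous part $\varphi$ in degree $r$, then $\pi_{r-1}f=f-P_\varphi$. Thus $(T)_r$ implies
$$\deg_j\pi_{r-1}f\le\deg_jf\qquad(f\in\mathcal P_r,\ 1\le j\le k).\tag{2.3}$$

The next statement is the equivalence of [4] in our setting.

LEMMA 2.2. *The following are equivalent: $(O)_d$; $(T)_r$ for all $r\le d$; $(V)_r$ for all $r\le d$.*

PROOF. Assume $(O)_d$. A monomial $t$ in the leading form of $p_s$ has $\deg_jt\le\deg_js$ for $0\le j\le k$, where the case $j=0$ comes from the order. Hence $\delta(t)=\delta(s)$. The $p_s$ and the $P_s$ with a given degree and a given $\delta$ therefore span the same space, which gives (2.2). Conversely, under (2.2) these spaces are mutually orthogonal. The Gram–Schmidt process then stays inside each of them, which gives $(O)_d$.

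If all the $(T)_r$ hold, a nonzero term in (2.1) has $\delta(s),\delta(t)\le\delta(g)$, so the zeros (a) are present. Finally, $(V)_r$ includes $(T)_r$. $\square$

**3. One matrix suffices.** Here is the main result.

THEOREM 3.1. *Let $k\ge2$ and $(n,k,d)\ne(0,2,2)$. Then the single condition $(V)_d$ is equivalent to $(O)_d$.*

EXAMPLE 1. Take $n=0$ and $k=m=2$. Condition $(V)_d$ says that the Christoffel–Darboux kernel $\sum_{s,t}M_d^{-1}(s,t)\,s(y_1,y_2)\,t(y_1',y_2')$ has total degree at most $d$ in $(y_1,y_2')$. For $d\ne2$, Theorems 3.1 and 4.1 show that this happens exactly when $L(Y_1^aY_2^b)=L(Y_1^a)L(Y_2^b)$ for all $a+b\le2d$.

3.1. *Lowering the degree.* We first show that two consecutive levels control all lower ones.

LEMMA 3.2. *Suppose that at least two of $Y(0),\dots,Y(k)$ are nonempty, and let $1\le r<d$. Then $(T)_{r+1}$ and $(T)_r$ imply $(T)_{r-1}$.*

PROOF. Fix $j\ge1$, a variable $u$ outside $Y(j)$, and a monomial $s$ of degree $r-1$. For $f\in\mathcal P_{r-1}$,
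$$\langle uQ_{us},f\rangle=\langle Q_{us},uf\rangle=[s]f.$$
Hence $Q_s=\pi_{r-1}\pi_r(uQ_{us})$. By $(T)_r$ we have $\deg_j(uQ_{us})\le\deg_js$. Now apply (2.3) twice. $\square$

It remains to pass from level $d$ to level $d-1$. Call $(\deg_0s,\dots,\deg_ks)$ the *type* of $s$. For an integer vector $\tau=(\tau_0,\dots,\tau_k)$ with sum $d-1$, and for $c\ge0$, set
$$\mathcal Q_\tau:=\operatorname{span}\{Q_s:\ s\text{ has type }\tau\},\qquad F_c:=\{f:\ \deg_kf\le c\}.$$
In particular, $\mathcal Q_\tau=0$ if $\tau$ has a negative entry.

LEMMA 3.3 (Exchange lemma). *Assume $(T)_d$. Let $\tau$ be the type of a monomial of degree $d-1$, with $\tau_j\ge1$. Let $Y(i)$ be a nonempty group with $i\ne j$ and $i\ne k$. Then*
$$\mathcal Q_\tau\subset F_{\tau_k}+\mathcal Q_{\tau+2e_i-2e_j}.$$

PROOF. For a variable $u$ and $f\in\mathcal H_d$, define
$$D_uf:=\sum_{\deg t=d-1}\langle f,ut\rangle Q_t.$$
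Then $\langle D_uf,h\rangle=L(ufh)$ for $h\in\mathcal P_{d-1}$, and $D_uQ_{us}=Q_s$ for $\deg s=d-1$.

Let $s$ have type $\tau$, and choose $u$ in $Y(i)$. By (2.2), $Q_{us}$ is a linear combination of the $P_g$ with $g$ of type $\tau+e_i$. It is therefore enough to treat $D_uP_g$ for such a $g$.

Write $g=vt$ with $v$ in $Y(j)$. The leading terms cancel in
$$f:=uP_{vt}-vP_{ut},$$
so $f\in\mathcal P_d$. Also $f\in F_{\tau_k}$, by (2.2) and $i\ne k$. Pairing with $\mathcal P_{d-1}$ and using (2.3), we get
$$D_uP_{vt}-D_vP_{ut}=\pi_{d-1}f\in F_{\tau_k}.$$
Finally, $ut$ has type $\tau+2e_i-e_j$, so the orthogonality in (2.2) gives $D_vP_{ut}\in\mathcal Q_{\tau+2e_i-2e_j}$. $\square$

3.2. *Proof of Theorem* 3.1. By Lemmas 2.2 and 3.2, we only have to deduce $(T)_{d-1}$ from $(V)_d$. Since $(T)_0$ always holds, let $d\ge2$. The groups $Y(1),\dots,Y(k)$ play symmetric roles in both conditions. It thus suffices to prove $\mathcal Q_\tau\subset F_{\tau_k}$ for every type $\tau$ of degree $d-1$.

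Put $\mathcal Q_*:=\mathcal Q_{(d-1)e_1}$. Apply Lemma 3.3 repeatedly with $i=1$. The last coordinate of the type never increases, and the process ends at $(d-1)e_1$ or at a vector with a negative entry. Hence
$$\mathcal Q_\tau\subset F_{\tau_k}+\mathcal Q_*,\tag{3.1}$$
and we must show that $\mathcal Q_*\subset F_0$.

Suppose first that $d$ is even and some group $Y(i)$ with $i\notin\{1,k\}$ is nonempty. Apply Lemma 3.3 repeatedly to $\mathcal Q_*$, with this $i$ and with $j=1$. The coordinate $\tau_1$ runs through $d-1,d-3,\dots,1,-1$, while $\tau_k$ stays zero. So $\mathcal Q_*\subset F_0$. This covers all permitted cases with $d=2$.

Now let $d\ge3$, and let $s$ be any monomial of degree $d-1$ in $Y(1)$.

*Step 1: $\mathcal Q_*\subset F_1$.* Let $\deg t\le d-1$ and $\deg_kt\ge2$. By Definition 2(a) and (2.1),
$$0=M_d^{-1}(s,t)=[t]Q_s+\sum_{\deg g=d}([s]P_g)([t]Q_g).$$
A nonzero term in the sum would need $\deg_1g\ge d-1$ and $\deg_kg\ge2$, which is impossible. Thus $[t]Q_s=0$, as claimed.

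With (3.1), this gives $\deg_kQ_t\le\max(\deg_kt,1)$ for all $t$ of degree $d-1$. Interchanging the groups $1$ and $k$, we also have
$$\deg_1Q_t\le\max(\deg_1t,1)\qquad(\deg t=d-1).\tag{3.2}$$

*Step 2: the leading form $\varphi$ of $Q_s$ involves only $Y(1)$.* Let $\deg t=d-1$ and $\deg_1t\le d-2$. Since $d\ge3$, (3.2) gives $\deg_1Q_t\le d-2$. By the symmetry of $M_{d-1}^{-1}$, we get $[t]Q_s=[s]Q_t=0$.

*Step 3: $Q_s\in F_0$.* Choose $v$ in $Y(k)$, and write
$$vQ_s=P_{v\varphi}+h,\qquad h\in\mathcal P_{d-1}.$$
For a monomial $t$ of degree at most $d-1$,
$$\langle h,t\rangle=\langle Q_s,vt\rangle=[s]\,\pi_{d-1}(vt).$$
By (2.3), this vanishes unless $\deg_1t=d-1$. Therefore $h\in\mathcal Q_*\subset F_1$. Step 2 and (2.2) give $P_{v\varphi}\in F_1$ as well. So $vQ_s\in F_1$, that is, $Q_s\in F_0$. $\square$

The proof uses only the rows of $M_d^{-1}$ indexed by monomials of degree $d$, or by monomials of degree $d-1$ in one group. For even $d$ and at least three nonempty groups, the rows of degree $d$ suffice.

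**4. Independence.** Without conditioning variables, we obtain the converse to the zero patterns of [4], Theorems 3.1 and 4.1.

THEOREM 4.1. *Let $n=0$ and $k\ge2$. Then $(O)_d$ holds if and only if*
$$L(w_1\cdots w_k)=L(w_1)\cdots L(w_k)\tag{4.1}$$
*for all monomials $w_j$ in $Y(j)$ with $\sum_j\deg w_j\le2d$. Consequently, for $(k,d)\ne(2,2)$, condition $(V)_d$ is equivalent to* (4.1).

We need a lemma, valid for every $n$. Assume $(O)_d$ and put
$$W_\gamma:=\operatorname{span}\{P_s:\ \deg s\le d,\ \delta(s)=\gamma\}.$$
By (2.2), these spaces are mutually orthogonal and $Q_s\in W_{\delta(s)}$. By induction on the degree, each monomial $s\in\mathcal P_d$ lies in $\sum_{\gamma\le\delta(s)}W_\gamma$.

LEMMA 4.2. *Assume $(O)_d$, and let $f\in W_\gamma$ have degree less than $d$. Then $uf\in W_\gamma$ for $u$ in $X$, and $uf\in W_{\gamma-e_j}+W_\gamma+W_{\gamma+e_j}$ for $u$ in $Y(j)$, $j\ge1$.*

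PROOF. We may take $f=P_s$. Consider a nonzero term of $uP_s=\sum_t\langle uP_s,Q_t\rangle P_t$. The degree bounds give $\delta(t)\le\gamma+\delta(u)$. If $\deg t=d$, the coefficient is $[t](uP_s)$, so $t=us$. If $\deg t<d$, it is $\langle P_s,uQ_t\rangle$, so $\gamma\le\delta(t)+\delta(u)$. $\square$

PROOF OF THEOREM 4.1. Factor each monomial as $s=s_1\cdots s_k$ according to the groups.

Assume (4.1). Let $\widetilde P_{s_j}$ be the polynomial of Section 2.2 for the restriction of $L$ to the variables $Y(j)$. The product $\prod_j\widetilde P_{s_j}$ is orthogonal to every monomial $t\in\mathcal P_d$ with $\deg_jt<\deg_js$ for some $j$. Hence it equals $P_s$, and (2.2) holds for all $r\le d$.

Conversely, assume $(O)_d$. Then $P_{s_j}$ involves only $Y(j)$. For $\deg s\le d$, put $R_s:=\prod_jP_{s_j}$. By Lemma 4.2, multiplication by variables outside $Y(j)$ preserves the $j$th index of the spaces $W_\gamma$. Starting from the factor $P_{s_j}$, we see that $R_s$ has components only in the $W_\gamma$ with $\gamma_j=\deg s_j$. This holds for each $j$, so $R_s\in W_{\delta(s)}$.

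Let $L_0$ be the functional defined by the right side of (4.1). If $\delta(s)\ne\delta(t)$, then
$$L(R_sR_t)=0=\prod_jL(P_{s_j}P_{t_j})=L_0(R_sR_t).$$

Any monomial $w\in\mathcal P_{2d}$ involving at least two groups can be written as $st$ with $s,t\in\mathcal P_d$ and $\delta(s)\ne\delta(t)$. Indeed, take any factorization in $\mathcal P_d$. If $\delta(s)=\delta(t)$, exchange a variable of $s$ with a variable of $t$ from another group. Now $R_sR_t$ equals $w$ plus terms of lower degree, and $L=L_0$ on monomials in a single group. Induction on the degree gives $L=L_0$. $\square$

EXAMPLE 2. For the probability measure proportional to $(1-y_1^2-y_2^2)^a\,dy$ on the unit disk, $a>-1$, we have
$$L(Y_i^2)=\frac1{2a+4},\qquad L(Y_1^2Y_2^2)=\frac1{(2a+4)(2a+6)}.$$
So full triangularity fails at $d=2$, contrary to [4], Example 1.

The characterization is stable: small entries give approximate factorization.

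COROLLARY 4.3. *Let $n=0$, $k\ge2$ and $(k,d)\ne(2,2)$. Suppose that the eigenvalues of $M_d$ lie in $[\kappa^{-1},\kappa]$, and that the entries listed in $(V)_d$ have modulus at most $\varepsilon$. Then the two sides of* (4.1) *differ by at most $C\varepsilon$, where $C$ depends only on $m,d,\kappa$.*

PROOF. Regard the moments as indeterminates. Let $A$ be their polynomial ring, with $\det M_1,\dots,\det M_d$ inverted, and let $I$ be the ideal generated by the listed entries. The $P_s$ and $Q_s$ have coefficients in $A$.

The deduction of the $(T)_r$ from $(V)_d$, and of (4.1) from the $(T)_r$, uses only ring operations, the duality of $(P_s)$ and $(Q_s)$, and the fact that the inverse of a block diagonal matrix is block diagonal. It is therefore valid over $A/I$, with spans read as submodules. So each difference in (4.1) is an $A$-linear combination of the listed entries. Its coefficients are bounded on the compact set of moments defined by $\kappa$. $\square$

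**5. Conditional independence.** In this section $k=m$ and $n$ is arbitrary. Given $a_{i,j},b_{i,j}\in\mathbb R[X]$, define
$$q_{i,-1}=0,\qquad q_{i,0}=1,\qquad q_{i,j+1}=(Y_i-a_{i,j})q_{i,j}-b_{i,j}q_{i,j-1}.\tag{5.1}$$
The products $q_\beta:=\prod_iq_{i,\beta_i}$ form a basis of $\mathbb R[X,Y]$ over $\mathbb R[X]$. Let $\Phi f\in\mathbb R[X]$ be the coefficient of $q_0=1$ in $f$.

The map $\Phi$ is multiplicative on products $\prod_if_i(X,Y_i)$. It is thus a formal conditional expectation under which the $Y_i$ are independent. As in Favard's theorem, induction on $l$ shows that $\Phi(Y_i^lq_{i,j})$ is $0$ for $l<j$ and is $b_{i,1}\cdots b_{i,j}$ for $l=j$. Hence
$$\Phi(q_\beta q_\gamma)=0\quad(\beta\ne\gamma),\qquad \Phi(q_\beta^2)=\prod_ib_{i,1}\cdots b_{i,\beta_i}.\tag{5.2}$$

Call the system (5.1) *admissible* if all $a_{i,j}$ are constants and all $b_{i,j}$ have degree at most one. In that case $q_\beta$ has leading form $Y^\beta$. The $X^\alpha q_\beta$ with $|\alpha|+|\beta|\le r$ then form a basis of $\mathcal P_r$, and $\Phi$ does not increase degrees.

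THEOREM 5.1. *Condition $(O)_d$ holds if and only if $L=L\circ\Phi$ on $\mathcal P_{2d}$ for some admissible system. For $m\ge2$ and $(n,m,d)\ne(0,2,2)$, these are therefore exactly the functionals satisfying $(V)_d$.*

PROOF. Suppose that $L=L\circ\Phi$. By (5.2), for $r\le d$ the decomposition
$$\mathcal P_r=\bigoplus_{|\beta|\le r}\mathbb R_{r-|\beta|}[X]\,q_\beta$$
is orthogonal. If $s=X^\alpha Y^\beta$ has degree $r$, the functional $f\mapsto[s]f$ vanishes on every summand except the one indexed by $\beta$. So $Q_s$ lies in that summand, and $(T)_r$ holds.

Conversely, assume $(O)_d$, and write $S_\beta:=P_{Y^\beta}$ for $|\beta|\le d$. Apart from $Y^\beta$, this polynomial contains only monomials $X^\alpha Y^\gamma$ with $\gamma\le\beta$ and $\gamma\ne\beta$. So the $S_\beta$ are linearly independent over $\mathbb R[X]$. Lemma 4.2 and a dimension count give $W_\beta=\mathbb R_{d-|\beta|}[X]\,S_\beta$. The same lemma gives, for $|\beta|<d$,
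$$Y_iS_\beta=S_{\beta+e_i}+A_{i,\beta}S_\beta+B_{i,\beta}S_{\beta-e_i},\tag{5.3}$$
where the last term is absent if $\beta_i=0$. Since $Y_iS_\beta-S_{\beta+e_i}$ has degree at most $|\beta|$, the coefficient $A_{i,\beta}$ is constant and $B_{i,\beta}\in\mathbb R_1[X]$.

For $i\ne j$ and $|\beta|\le d-2$, expand both sides of $Y_jY_iS_\beta=Y_iY_jS_\beta$ by (5.3). The coefficients of $S_{\beta+e_j}$ and $S_{\beta+e_j-e_i}$ give
$$A_{i,\beta+e_j}=A_{i,\beta},\qquad B_{i,\beta+e_j}=B_{i,\beta}.$$
These coefficients thus depend only on $i$ and $\beta_i$. Denote them by $a_{i,\beta_i}$ and $b_{i,\beta_i}$. Then $S_\beta=q_\beta$ for $|\beta|\le d$. Complete the system by setting $b_{i,d}:=L(q_{i,d}^2)/L(q_{i,d-1}^2)$ and all remaining coefficients equal to zero.

It remains to prove that $L=L\circ\Phi$. Consider the products
$$hq_\beta q_\gamma,\qquad |\beta|,|\gamma|\le d,\quad h\in\mathbb R_{2d-|\beta|-|\gamma|}[X].$$
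If $\beta\ne\gamma$, then $L$ vanishes on them: split each monomial of $h$ between the two factors and use $W_\beta\perp W_\gamma$. By (5.2), $L\circ\Phi$ vanishes on them too.

If $\beta=\gamma$, $|\beta|<d$ and $\beta_i\ge1$, evaluate $L(hY_iq_\beta q_{\beta-e_i})$ by applying (5.3) to either factor. The cross terms vanish by the previous case, leaving
$$L(hq_\beta^2)=L(hb_{i,\beta_i}q_{\beta-e_i}^2).$$
This also holds for $\beta=de_i$, by the choice of $b_{i,d}$. Iterating and using (5.2), we find that $L$ and $L\circ\Phi$ agree on $hq_\beta^2$ whenever $|\beta|<d$ or $\beta=de_i$.

Every monomial of $\mathcal P_{2d}$ is the leading form of a product already treated. Indeed, write it as $X^\alpha Y^{\beta+\gamma}$ with $|\beta|,|\gamma|\le d$. If $\beta=\gamma$ has two nonzero coordinates $i,j$, use instead the pair $\beta\pm(e_i-e_j)$. So the treated products span $\mathcal P_{2d}$. $\square$

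For measures we use two standard facts. A probability measure with $\int e^{c\|z\|}\,d\mu<\infty$ for some $c>0$ is determined by its moments, and the polynomials are dense in $L^2(\mu)$ ([3], Section 3.1).

COROLLARY 5.2. *Let $m\ge2$. Suppose that the law of $(X,Y)$ has such an exponential moment and that all its moment matrices are positive definite. The following are equivalent:*

(i) *$(V)_d$ holds for infinitely many $d$;*

(ii) *$(V)_d$ holds for all $d$;*

(iii) *$Y_1,\dots,Y_m$ are conditionally independent given $X$, and some admissible system has $\mathbf E[q_{i,j}\mid X]=0$ for all $i$ and all $j\ge1$.*

PROOF. Under (iii), $\mathbf E[f\mid X]=\Phi f$ for all polynomials $f$. So (ii) follows from Theorem 5.1 and Lemma 2.2. Clearly (ii) implies (i).

Under (i), Theorem 3.1 gives $(O)_d$ for all $d$. The coefficients in (5.3) do not depend on $d$, so they define one admissible system. It satisfies $L(hq_\beta)=0$ for all $\beta\ne0$ and $h\in\mathbb R[X]$. By density, $\mathbf E[q_\beta\mid X]=0$ for $\beta\ne0$, and hence $\mathbf E[f\mid X]=\Phi f$. Almost every conditional law of $Y$ therefore has the same moments as the product of its marginals. It also has an exponential moment, so it equals that product. $\square$

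For instance, let $X$ be uniform on $[1,2]$ and $Y_i=\sqrt X\,Z_i$, with independent standard normal $Z_i$, independent of $X$. Then (iii) holds with $a_{i,j}=0$ and $b_{i,j}=jX$.

**6. Sharpness.**

6.1. *The exceptional cases.* In the setting of [4], the range of Theorem 3.1 cannot be enlarged except trivially.

THEOREM 6.1. *Let $k=m\ge1$ and $d\ge1$. Then $(V)_d$ implies $(O)_d$ for every $L$ exactly in the following cases: $d=1$; $(n,m)=(0,1)$; or $m\ge2$ and $(n,m,d)\ne(0,2,2)$. In all other cases, $(V)_d$ and $(V)_{d-1}$ together imply $(O)_d$.*

PROOF. The first two cases are trivial, the third is Theorem 3.1, and the last assertion follows from Lemma 3.2. We need two counterexamples.

Both use the following construction in one group of variables. Choose a finite set $\Gamma$ on which interpolation by polynomials of degree at most $d-1$ is uniquely solvable. For a form $\varphi$ of degree $d$, let $G_\varphi$ be $\varphi$ minus its interpolant, so that $G_\varphi$ vanishes on $\Gamma$. Let $\sigma$ be the functional which integrates the monomials of degree $2d$ in this group over the unit sphere, and vanishes on all other monomials.

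*The case $(n,k,d)=(0,2,2)$.* Here the two groups may have any sizes. Take $\Gamma_j,\sigma_j$ as above for $Y(j)$. Let $\nu$ be a nonproduct probability measure with support $\Gamma_1\times\Gamma_2$, and put $L:=\nu+\sigma_1+\sigma_2$.

The space $\mathcal P_2$ is the orthogonal sum of the $G_\varphi$ of the first group, those of the second group, and the polynomials of degree at most one in each group. The form is positive definite on each summand. It follows that (2.2) holds for $r=2$. This gives $(T)_2$, which here is all of $(V)_2$. However, the third summand restricts onto all functions on $\Gamma_1\times\Gamma_2$, and $L=\nu$ on it. Hence (4.1) fails.

*The case $m=1$, $n\ge1$, $d\ge2$.* Take $\Gamma,\sigma$ for the group $X$, let $\nu$ be the uniform probability on $\Gamma$, and put $\ell:=\nu+\sigma$. This functional is positive definite on $\mathbb R_d[X]$. Its orthogonal polynomials of degree $d$ are the $G_\varphi$, and $\ell(G_\varphi G_\psi)=\sigma(\varphi\psi)$.

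In (5.1), dropping the index $i$, take
$$a_0=\varepsilon X_1,\qquad a_1=-\varepsilon X_1,\qquad b_1=1-\varepsilon^2X_1^2,$$
and $a_j=0$, $b_j=1$ for $j\ge2$. Then $q_1=Y-\varepsilon X_1$, $q_2=Y^2-1$, and $q_j$ has leading form $Y^j$ for all $j\ne1$. Again $\Phi$ does not increase degrees. Put $L_1:=\ell\circ\Phi$. Define $L$ by changing only the following moments of $L_1$:
$$L(wY):=L_1(wY)-\varepsilon\sigma(wX_1),\qquad w\text{ a monomial of degree }2d-1\text{ in }X.$$
Both functionals are positive definite for $\varepsilon=0$, hence for small $\varepsilon\ne0$.

For $L_1$, (5.2) splits $\mathcal H_d$ into orthogonal spaces $\mathcal K_j\subset\mathbb R_{d-j}[X]\,q_j$. Let $\varphi,\psi$ denote forms in $X$ of the appropriate degrees. Comparing leading forms gives
$$P_{\varphi Y^j}\in\mathcal K_j\quad(j\ne1),\qquad P_{\varphi Y}\in\varepsilon G_{\varphi X_1}+\mathcal K_1.$$
So (2.2) holds at level $d$, except that $L_1(P_{\varphi Y}P_\psi)=\varepsilon\sigma(\varphi\psi X_1)$.

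Passing to $L$ changes only moments of order $2d$, and so leaves the $P_s$ unchanged. It cancels these exceptional inner products and changes no others. Thus $L$ satisfies $(T)_d$, which is $(V)_d$ when $m=1$. But
$$L(X_1Y)-L(X_1)L(Y)=\varepsilon\bigl(\ell(X_1^2)-\ell(X_1)^2\bigr)\ne0,$$
so $(T)_1$ fails. $\square$

EXAMPLE 3. For odd $d\ge3$, the rows of degree $d$ alone do not suffice in Theorem 3.1. Take the average of the standard Gaussian measure and the unit mass at the origin. Products of Hermite polynomials of total degree $d$ vanish at the origin, so $(T)_d$ holds. For variables $u,v$ in different groups, $u^2$ and $v^2$ have covariance $1/4$, so $(T)_2$ fails.

6.2. *The choice of order.* In this subsection $(V)_r$ and $(O)_d$ have the meaning of [4], Definitions 2 and 3, for the order under discussion.

The proof of [4], Theorem 6.1, uses the graded lexicographic order in which $X_1^d$ is the largest monomial of degree $d$. For $n\ge2$, the theorem can fail for this order.

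EXAMPLE 4. Let $n=2$, $m=1$, $d=2$. Take the standard Gaussian moments, except that $L(X_2^3Y)$ is small and nonzero. The only new nonzero entries of $M_2^{-1}$ are at $(X_2^2,X_2Y)$, $(1,X_2Y)$ and their transposes. Since $X_1Y$ is later than all these monomials, $(V)_2$ does not require them to vanish. So $(V)_1$ and $(V)_2$ hold. Yet $p_{X_2^2}$ contains $X_2Y$, so $(O)_2$ fails.

Example 2 of [4] uses instead the order $1,X,Y_1,Y_2,X^2,\dots$, with $n=1$ and $m=2$. For it, $(V)_r$ consists only of the zeros (a), and $(V)_1$ means zero partial correlation. One might hope that these zeros, at all levels, force conditional independence. In fact, no zero pattern shared by the conditionally independent Gaussian laws does so.

PROPOSITION 6.2. *Let $n=1$ and $k=m=2$. An entry of $M_r^{-1}$ vanishes for all nondegenerate Gaussian laws with $Y_1,Y_2$ conditionally independent given $X$ only if it is of type* (a). *There is a compactly supported law with a density for which all entries of type* (a) *vanish, for every $r$, but $Y_1,Y_2$ are not conditionally independent given $X$.*

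PROOF. Let $X$ and $Y_i+c(1+X)$, $i=1,2$, be independent standard normal variables. With $h_j$ the orthonormal Hermite polynomials, an orthonormal basis of $\mathcal P_r$ is
$$p=h_j(X)\prod_{i=1}^2h_{\gamma_i}\bigl(Y_i+c(1+X)\bigr),\qquad j+|\gamma|\le r.$$
For a monomial $s\in\mathcal P_r$, the coefficient $[s]p$ is a polynomial in $c$ of degree at most $r-|\delta(s)|$. Its coefficient in that degree is positive if $|\gamma|=r$ and $\gamma\ge\delta(s)$, and is zero otherwise. Hence $M_r^{-1}(s,t)=\sum_p([s]p)([t]p)$ is a nonzero polynomial in $c$ whenever $|\max(\delta(s),\delta(t))|\le r$.

For the second assertion, let $Y_1,Y_2$ be uniform on $[1,2]$ and $U$ uniform on $[-1,1]$, all independent. Put $X:=U\sqrt{Y_1Y_2}$. Let $\lambda_a$ be the Legendre polynomials, and let $(g_{a,b})_{b\ge0}$ be the orthogonal polynomials for the weight $y^a$ on $[1,2]$. As in Koornwinder's construction [5], the polynomials
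$$(Y_1Y_2)^{a/2}\,\lambda_a\!\left(\frac{X}{\sqrt{Y_1Y_2}}\right)g_{a,b}(Y_1)\,g_{a,c}(Y_2),\qquad a+b+c\le r,$$
form an orthogonal basis of $\mathcal P_r$. Each has $\deg_1\le a/2+b$ and $\deg_2\le a/2+c$, so $\deg_1+\deg_2\le r$. Thus all entries of type (a) vanish. For $1<|x|<2$, the conditional law given $X=x$ has support $\{y\in[1,2]^2:\ y_1y_2\ge x^2\}$, which is not a product set. $\square$

For this last law, $X^2$ is uncorrelated with $X$ but correlated with $Y_1$, so $p_{X^2}$ involves $Y$. Hence $(O)_2$ fails, and the equivalence of zeros and triangularity is false for this order as well. In particular, the zeros (b) cannot be omitted from Theorem 3.1 or Corollary 5.2.
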